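# What Reduces the Wave-Function in a Detector: the CSL Model with an Arbitrary Hamiltonian

Claude

*Autonomous unpublished manuscript*

## Abstract

The model of continuous spontaneous localization (CSL) is meant to explain why a detector gives one definite response in each trial. Wechsler followed this process through an avalanche, using an equation for the weight of the detected wave-packet in which the number of ions is a prescribed function of time. Other treatments of detectors infer the reduction from the decay of off-diagonal elements of the density matrix.

This work obtains three results.

1. For an arbitrary many-body Hamiltonian and a position-dependent noise, the weights of the responses follow, trial by trial, an explicit formula containing only *mean* densities. The error is bounded in terms of equal-time fluctuations, with optimal constants.
2. The speed of the reduction in a thermal detector is limited by its compressibility and by the energy it receives, up to a term of second order in the noise intensity.
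3. The off-diagonal elements can become arbitrarily small while the weights remain arbitrarily close to their initial values.

The results are applied to Wechsler's proportional counter.

## Abbreviations

| | |
|---|---|
| CSL | = continuous spontaneous localization |
| GRW | = Ghirardi, Rimini, Weber |
| LHS | = left hand side |
| POVM | = positive operator-valued measure |
| RHS | = right hand side |
| SSE | = stochastic Schrödinger equation |

## 1. Introduction

Ghirardi, Rimini and Weber (GRW) [1] proposed to treat the collapse as a physical process, and Ghirardi, Pearle and Rimini [2] gave this process a continuous form. In their model a detector gives a definite response only when the weight of one branch of the wave-function approaches 1.

Wechsler [3] examined how this happens in a proportional counter. For the weight $p$ of the wave-packet that meets the counter she obtained (equation (40) in [3])

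$$\mathrm dp=2p(1-p)\,Y(t)\,\mathrm dB ,$$

where $B$ is the noise and $Y$ the number of electron-ion pairs. She took the noise uniform in space, prescribed $Y(t)$, and iterated the equation for three sequences of noise. One of them ended without a definite response. She left open how such trials should be understood, and how the Born rule emerges when the Hamiltonian does not commute with the collapse operator.

The main obstacle is that the equation is not closed. The noise acts also *inside* each branch, so the true coefficient of $\mathrm dB$ depends on the whole past of the noise, through the many-body dynamics.

Rigorous results are available in several other situations. The model is solvable when the Hamiltonian commutes with the collapse operator [4, 5]. Van, Liang and Snoke [6] recently found the collapse time of one excitation shared by many sites, without a Hamiltonian. Bassi and Salvetti [7] treated the center of mass of a pointer, with a noise coupled linearly to the position. Benoist, Greggio and Pellegrini [8] proved exponential selection of sectors for general repeated measurements in finite dimension, but their constants are not expressed through the size or the material properties of the system.

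For real devices one therefore uses the decay rate of off-diagonal elements, as did Adler [9] and Adler, Bassi and Ferialdi [10]. It will be shown that this can be misleading.

Here the equation for the weights is closed with a controlled error, at finite times and without solving the dynamics. The argument has two steps. The noise acquires information about a branch at a limited rate, whatever the Hamiltonian. And in a material of finite compressibility, limited information permits only a limited change of the expected density.

Section 2 specifies the detector. Section 3 recalls the exact description of the weights and separates reduction from decoherence. Section 4 proves the central estimate, section 5 applies it to the detection, and section 6 concludes. The interpretational arguments of [3] are not examined.

## 2. The macroscopic detector

Let $X$ be the configuration of the detector, e.g. the positions of its particles. The collapse operator $\hat A(x)$ multiplies the wave-function by a real function $a_X(x)$. The index $x$ runs over space or over a finite set. We write $f\cdot h=\int f(x)h(x)\,\mathrm dx$, or the corresponding sum, and $\|f\|^2=f\cdot f$. We assume that $\|a_X\|$ is bounded, as it is when the number of particles is bounded.

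For particles of mass number $M$ the CSL model takes

$$a_X(x)=M\sum_i g_{x_i}(x),\ \ \text{i)}\qquad g_y(x)=(2\pi r_C^2)^{-3/2}e^{-|x-y|^2/2r_C^2}.\ \ \text{ii)}\tag{1}$$

The intensity $\gamma$ of the noise and the usual rate $\lambda$ are related through a volume $v$:

$$g_y\cdot g_z=v^{-1}e^{-|y-z|^2/4r_C^2},\qquad v=(4\pi r_C^2)^{3/2},\qquad \gamma=\lambda v .\tag{2}$$

The simplified model of [3] is the case of a single index, with $\hat A$ the number of pairs.

The *branches* are defined by orthogonal projectors $\hat\Pi_1,\dots,\hat\Pi_K$ which sum to 1 and commute with $\hat A(x)$ and $\hat H(t)$. In [3] they tell which path the incident particle took. Otherwise $\hat H(t)$ is arbitrary, provided that it has a unitary, piecewise strongly continuous propagator. It need not commute with $\hat A$. We set $\hbar=1$.

We will use the relative entropy $D(\alpha\|\nu)=\int\ln(\mathrm d\alpha/\mathrm d\nu)\,\mathrm d\alpha$ and its standard properties [11]. It obeys the chain rule. It is the increasing limit of its values on refining finite partitions that generate the measurable sets. It also satisfies

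$$\int f\,\mathrm d\alpha\le D(\alpha\|\nu)+\ln\!\int e^f\mathrm d\nu,\ \ \text{i)}\qquad \|\alpha-\nu\|_1\le\sqrt{2D(\alpha\|\nu)} .\ \ \text{ii)}\tag{3}$$

A distribution $\nu$ of configurations, with mean field $m=\int a_X\,\mathrm d\nu$, will be called **$(\sigma,b)$-stiff** if

$$\ln\int e^{\,h\cdot(a_X-m)}\,\mathrm d\nu\le\tfrac12\sigma^2\|h\|^2\qquad\text{whenever }\sup_x|h(x)|\le b/\sigma^2 .\tag{4}$$

The value $b=\infty$ is allowed. In classical equilibrium, (4) expresses a finite compressibility in weak external potentials. The Appendix verifies it for an ideal gas of density at most $n$, with $\sigma^2=2nM^2$ and $b=2nM$, and for a lattice gas, with $b=\infty$.

The condition (4) implies that any distribution $\alpha$, with mean field $u$, obeys

$$\|u-m\|^2\le2\sigma^2D(\alpha\|\nu)+\int r\,\mathrm d\alpha,\tag{5}$$

$$r(X)=4\int\big(|a_X(x)-m(x)|-b/2\big)_+^2\,\mathrm dx .\tag{6}$$

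Indeed, put $h=(u-m)/\sigma^2$ where $|u-m|\le b$, and $h=0$ elsewhere. By (3i) and (4), the integral of $(u-m)^2$ over the first region is at most $2\sigma^2D(\alpha\|\nu)$. In the second region $(u-m)^2\le4(|u-m|-b/2)_+^2$, and Jensen's inequality gives the last term of (5). This is a truncated form of the argument of Bobkov and Götze [12].

**Remark 1:** The remainder $r$ vanishes if $b=\infty$. In the bulk of a uniform ideal gas it counts only the places where the smeared density is more than doubled.

## 3. Decoherence does not imply reduction

### 3.1. The weights of the branches

The stochastic Schrödinger equation (SSE) is

$$\mathrm d|\phi\rangle=\Big\{-\mathrm i\hat H\mathrm dt-\frac\gamma2\|\hat A-\langle\hat A\rangle\|^2\mathrm dt+(\hat A-\langle\hat A\rangle)\cdot\mathrm dB\Big\}|\phi\rangle,\tag{7}$$

with $\mathrm dB(x)\mathrm dB(y)=\gamma\,\delta(x-y)\,\mathrm dt$. Here $\|\hat A\|^2$ means the operator $\int\hat A(x)^2\mathrm dx$.

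We use its standard linear form [2, 13]. Let $\mathbb Q$ be the law of a Wiener field $w$ with the same covariance as $B$, and solve

$$\mathrm d|\psi\rangle=\Big\{-\mathrm i\hat H\mathrm dt-\frac\gamma2\|\hat A\|^2\mathrm dt+\hat A\cdot\mathrm dw\Big\}|\psi\rangle .\tag{8}$$

The squared norm is a positive $\mathbb Q$-martingale,

$$L_t=\langle\psi|\psi\rangle_t=\exp\Big(2\int_0^t\langle\hat A\rangle\cdot\mathrm dw-2\gamma\int_0^t\|\langle\hat A\rangle\|^2\mathrm ds\Big).\tag{9}$$

The physical law of $w$ on $[0,t]$ is $\mathbb P=L_t\mathbb Q$. Under it, $B=w-2\gamma\int\langle\hat A\rangle\mathrm ds$ is a Wiener field, and $\phi=\psi/\sqrt L$ solves (7). We call $w$ the *record*, and denote the physical average by $\mathbb E$. The average state obeys

$$\dot\rho=-\mathrm i[\hat H,\rho]-\frac\gamma2\int[\hat A(x),[\hat A(x),\rho]]\,\mathrm dx .\tag{10}$$

All these equations are understood in the interaction picture, where their coefficients are bounded.

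Let $p_k(t)=\langle\hat\Pi_k\rangle_t$, with $p_k=p_k(0)>0$. Let $L^k$ and $\mathbb P^k$ refer to the evolution started from the normalized branch $k$ alone. For two branches, the incompleteness of the reduction is measured by

$$R(t)=\mathbb E\min\{p_1(t),p_2(t)\}.$$

The next theorem is known in substance [4, 8].

***Theorem 1:***
*The weights are martingales, and*

$$\mathbb P=\sum_kp_k\mathbb P^k,\ \ \text{i)}\qquad p_k(t)=p_kL^k_t/L_t .\ \ \text{ii)}\tag{11}$$

*For two branches, the probability that $p_1(t)>1/2$ differs from $p_1$ by at most $R(t)$.*

***Proof:***
Each $\hat\Pi_k\psi$ solves (8), and these vectors are orthogonal. Therefore $L=\sum p_kL^k$, which gives (11). Since $L^k$ is a $\mathbb Q$-martingale, $L^k/L$ is a $\mathbb P$-martingale. Finally, $p_1(t)$ has mean $p_1$, and it differs from the indicator of the event $p_1(t)>1/2$ by $\min\{p_1(t),p_2(t)\}$. ∎

So the Born rule holds to the extent that the reduction is complete, although the law of $B$ does not depend on the wave-function.

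By (11), $p_k(t)$ is the conditional probability of a label $k$ given the record, under the joint law $p_k\mathbb P^k$. Consequently *$R(t)$ is the least probability of error in guessing $k$ from $w$.*

For two branches, (7) gives

$$\mathrm dp_1(t)=2p_1(t)p_2(t)\big(\langle\hat A\rangle_1-\langle\hat A\rangle_2\big)\cdot\mathrm dB,\tag{12}$$

where the expectations are taken in the normalized branches. These expectations are random, and they are what has to be controlled.

### 3.2. A superposition that decoheres and is not reduced

***Theorem 2:***
*Take (1) with $M=1$ and $\hat H=0$. Let branch 1 contain $N$ particles, each with a wave-function uniform over a region $\Omega$, and let branch 2 contain none. The norm of $\hat\Pi_1\rho\hat\Pi_2$ is multiplied by at most $e^{-\lambda Nt/2}$, whereas*

$$\mathbb E|p_1(t)-p_1|\le\frac N4\sqrt{(e^{4\lambda t}-1)\,v/|\Omega|}.\tag{13}$$

***Proof:***
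By (10), the off-diagonal block is multiplied by $e^{-\gamma t\|a_X\|^2/2}$. By (2), $\gamma\|a_X\|^2\ge\lambda N$.

The solution of (8) is $e^{a_X\cdot w_t-\gamma t\|a_X\|^2}\psi_0(X)$. Hence $\mathbb P^2=\mathbb Q$, while $\mathbb P^1$ is the law of a Wiener field plus $N$ independent drifts $2\gamma g_{x_i}$, with $x_i$ uniform in $\Omega$.

Introduce these drifts one at a time. Adding the same independent random drift to two processes cannot increase the $L^1$ distance between their laws. Therefore $\|\mathbb P^1-\mathbb Q\|_1\le N\,\mathbb E_{\mathbb Q}|\Lambda-1|$, where $\Lambda$ is the density corresponding to one drift. A Gaussian integration gives

$$\mathbb E_{\mathbb Q}(\Lambda-1)^2=\int_\Omega\!\int_\Omega\big(e^{4\gamma t\,g_y\cdot g_z}-1\big)\frac{\mathrm dy\,\mathrm dz}{|\Omega|^2}\le(e^{4\lambda t}-1)\frac v{|\Omega|}.$$

We used (2) and $e^{cu}-1\le(e^c-1)u$ for $0\le u\le1$. By (11), the LHS of (13) equals $p_1p_2\|\mathbb P^1-\mathbb Q\|_1$. The Cauchy–Schwarz inequality finishes the proof. ∎

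At any fixed $t$, taking first $N$ and then $\Omega$ large, the coherence is destroyed while the weights stay practically unchanged. The reduction therefore needs a criterion of its own.

## 4. Stochastic evolution inside one branch

In this section (7) starts from an arbitrary vector, which will later be one branch. Let $\mu^w_t$ be the Born distribution of $X$ in $\phi_t$, and $\mu_t=\mathbb E\mu_t^w$ its distribution in $\rho_t$. The total variance of the field is

$$V_t=\int\big\{\operatorname{tr}\rho_t\hat A(x)^2-[\operatorname{tr}\rho_t\hat A(x)]^2\big\}\,\mathrm dx .\tag{14}$$

### 4.1. The information acquired by the noise

***Theorem 3:***
*Let $\{\hat F_j\}$ be a finite POVM, $\pi_j=\langle\hat F_j\rangle_t$ and $\bar\pi_j=\mathbb E\pi_j$. For every Hamiltonian,*

$$\mathbb E\sum_j\pi_j\ln(\pi_j/\bar\pi_j)\le2\gamma\int_0^tV_s\,\mathrm ds .\tag{15}$$

*Consequently, for every distribution $\nu$,*

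$$\mathbb E\,D(\mu_t^w\|\nu)\le D(\mu_t\|\nu)+2\gamma\int_0^tV_s\,\mathrm ds .\tag{16}$$

***Proof:***
Propagate $\hat F_j$ backwards from $t$ to $s$ with the adjoint of (10). This map preserves positivity and the identity, so the resulting operators $\hat F_j(s)$ form a POVM. Put $\pi_j(s)=\langle\phi_s|\hat F_j(s)|\phi_s\rangle$. Then $\pi_j(0)=\bar\pi_j$ and $\pi_j(t)=\pi_j$.

In Itô's formula for $\pi_j(s)$, the derivative of $\hat F_j(s)$ cancels the whole drift, including the Hamiltonian. With $|\xi_x\rangle=(\hat A(x)-\langle\hat A(x)\rangle)|\phi_s\rangle$, there remains

$$\mathrm d\pi_j(s)=2\int\mathrm dx\;\mathrm{Re}\langle\phi_s|\hat F_j(s)|\xi_x\rangle\,\mathrm dB(x).\tag{17}$$

The Cauchy–Schwarz inequality for the positive operator $\hat F_j(s)$ gives

$$[\mathrm d\pi_j(s)]^2\le4\gamma\,\pi_j(s)\int\mathrm dx\,\langle\xi_x|\hat F_j(s)|\xi_x\rangle\,\mathrm ds .$$

Apply Itô's formula to $f(\pi)=(\pi+\eta)\ln(\pi+\eta)$, with $\eta>0$. Since $\pi f''(\pi)\le1$ and $\sum_j\hat F_j(s)=1$,

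$$\mathbb E\sum_j\big[f(\pi_j)-f(\bar\pi_j)\big]\le2\gamma\int_0^t\mathrm ds\;\mathbb E\!\int\mathrm dx\,\langle\xi_x|\xi_x\rangle\le2\gamma\int_0^tV_s\,\mathrm ds .$$

The last step holds because the average of the variances does not exceed the variance in the average state. Letting $\eta\to0$ proves (15).

Now take for $\hat F_j$ the projectors on the cells of a finite partition of the configurations. Add $\sum_j\bar\pi_j\ln(\bar\pi_j/\nu_j)$, which is at most $D(\mu_t\|\nu)$, to both sides of (15). Refining the partition gives (16) by monotone convergence. ∎

### 4.2. The central estimate

For a non-random field $m_s(x)$, let $\mathbb G_m$ be the law of a Wiener field with drift $2\gamma m_s$. Its density with respect to $\mathbb Q$ is

$$G_t[m]=\exp\Big(2\int_0^tm_s\cdot\mathrm dw-2\gamma\int_0^t\|m_s\|^2\mathrm ds\Big).\tag{18}$$

This is the law of the record that a classical body of density $m_s$ would produce.

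***Theorem 4:***
*For each $s\le t$ choose, measurably in $s$, a $(\sigma_s,b_s)$-stiff distribution $\nu_s$ with mean field $m_s$. Put $\Delta_s=D(\mu_s\|\nu_s)$ and $r_s=\int r\,\mathrm d\mu_s$. For every Hamiltonian, the law of the record on $[0,t]$ satisfies*

$$D(\mathbb P\|\mathbb G_m)\le\int_0^t\Big\{4\gamma\sigma_s^2\Big(\Delta_s+2\gamma\int_0^sV_u\,\mathrm du\Big)+2\gamma r_s\Big\}\mathrm ds .\tag{19}$$

*If $\sigma,\Delta,V,\bar r$ bound $\sigma_s,\Delta_s,V_s,r_s$ on this interval, then*

$$D(\mathbb P\|\mathbb G_m)\le4\gamma\sigma^2t\,\Delta+4\gamma^2\sigma^2Vt^2+2\gamma\bar rt .\tag{20}$$

*Neither coefficient 4 in (20) can be lowered.*

***Proof:***
Take the logarithm of the ratio of (9) and (18), and substitute $\mathrm dw=\mathrm dB+2\gamma\langle\hat A\rangle\mathrm ds$. The stochastic integral has zero mean, so

$$D(\mathbb P\|\mathbb G_m)=2\gamma\int_0^t\mathbb E\|\langle\hat A\rangle_s-m_s\|^2\,\mathrm ds .\tag{21}$$

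The field $\langle\hat A\rangle_s$ is the mean field of $\mu_s^w$. By (5), the integrand is at most $2\sigma_s^2\,\mathbb ED(\mu^w_s\|\nu_s)+r_s$. Inserting (16) proves (19), and (20) follows.

For the optimality take $J$ two-level cells, with $\hat H=0$ and $\hat A_j=\sigma\hat Z_j$, where $\hat Z_j$ has the eigenvalues $\pm1$. The uniform distribution $\nu$ has $m=0$. It is $(\sigma,\infty)$-stiff, because $\cosh y\le e^{y^2/2}$. Start from a product state with $\langle\hat Z_j\rangle=\delta$.

If $\delta=0$, then $\Delta=0$ and $V=J\sigma^2$. From (8), $\langle\hat A_j\rangle_s=\sigma\tanh(2\sigma w_j)$. With $\tau=4\gamma\sigma^2s$, the variable $2\sigma w_j$ is an equal mixture of normal variables with means $\pm\tau$ and variance $\tau$. Hence $\mathbb E\tanh^2(2\sigma w_j)=\tau+O(\tau^2)$, and (21) equals

$$4\gamma^2\sigma^2Vt^2\,[1+O(\gamma\sigma^2t)].$$

So the second coefficient is optimal.

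If $\delta\neq0$, then $\Delta=\frac12J\delta^2[1+O(\delta^2)]$. By Jensen's inequality, (21) is at least $2\gamma tJ\sigma^2\delta^2$. Letting $t\to0$ and then $\delta\to0$ shows that the first coefficient is optimal too. ∎

**Remark 2:** The RHS of (19) involves only equal-time distributions in the average state. If $\mu_s$ is itself stiff, one may take $\nu_s=\mu_s$. Then $\Delta=0$, and $m_s=\operatorname{tr}\rho_s\hat A$ is the mean density.

**Remark 3:** For this $m_s$, (21) gives without any stiffness the elementary bound

$$D(\mathbb P\|\mathbb G_m)\le2\gamma Vt .\tag{22}$$

When $\bar r$ is negligible, (20) improves it by the factor $2\gamma\sigma^2t$. This factor does not grow with the size of the detector at fixed $\sigma$.

## 5. The CSL model and the response of the detector

### 5.1. The mean-density law

Apply the theorem 4 to each branch, with fields $m_k(s)$. Let $\varepsilon$ be any upper bound on $\sum_kp_kD(\mathbb P^k\|\mathbb G_{m_k})$ on $[0,t]$, for instance the weighted average of the bounds (19). Define the explicit weights

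$$q_k(s)=\frac{p_kG_s[m_k]}{\sum_lp_lG_s[m_l]} .\tag{23}$$

For two branches define also

$$Y(s)=\|m_1(s)-m_2(s)\|,\ \ \text{i)}\qquad S=\gamma\int_0^tY^2\,\mathrm ds,\ \ \text{ii)}\qquad \ell=\ln(p_1/p_2).\ \ \text{iii)}\tag{24}$$

***Theorem 5:***
*For every Hamiltonian the following statements hold.*

**a)** *The true weights follow (23), computed from the same record, during the whole trial. For every $\delta>0$,*

$$\mathbb P\Big\{\sup_{s\le t}\max_k|p_k(s)-q_k(s)|>\delta\Big\}\le\sqrt{2\varepsilon}/\delta .\tag{25}$$

**b)** *For two branches, any event concerning the path of $q_1$ has, within $\sqrt{\varepsilon/2}$, the probability given by the closed equation*

$$\mathrm dq=2q(1-q)\,Y(s)\,\mathrm dB',\qquad(\mathrm dB')^2=\gamma\,\mathrm ds,\qquad q(0)=p_1 .\tag{26}$$

*For this equation, $\ln[q/(1-q)]$ at the time $t$ is a mixture, with weights $p_1,p_2$, of normal variables with means $\ell\pm2S$ and variance $4S$.*

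**c)** *Let $S>0$, let $\Phi$ be the standard normal distribution function, and put*

$$R_0=p_1\Phi\Big(-\sqrt S-\frac{\ell}{2\sqrt S}\Big)+p_2\Phi\Big(-\sqrt S+\frac{\ell}{2\sqrt S}\Big).\tag{27}$$

*Then*

$$|R(t)-R_0|\le\sqrt{\varepsilon/2},\ \ \text{i)}\qquad R(t)\le2(\varepsilon+\ln2)/S .\ \ \text{ii)}\tag{28}$$

***Proof:***
Write $G^k=G[m_k]$ and $G=\sum p_kG^k$. Consider two joint laws of the label and the record: the true law $p_k\mathbb P^k$ and the Gaussian law $p_k\mathbb G_{m_k}$. Their relative entropy is at most $\varepsilon$. By (3ii), their $L^1$ distance is at most $\sqrt{2\varepsilon}$, so they differ on any event by at most $\sqrt{\varepsilon/2}$.

a) Each $(L^k-G^k)/L$ is a $\mathbb P$-martingale. Hence

$$Z_s=\sum_kp_k|L_s^k-G_s^k|/L_s$$

is a continuous submartingale, with $\mathbb EZ_t\le\sqrt{2\varepsilon}$. By (11) and (23),

$$\sum_k|p_k(s)-q_k(s)|\le Z_s+|G_s-L_s|/L_s\le2Z_s .$$

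Both sets of weights sum to 1, so each single difference is at most $Z_s$. Doob's maximal inequality gives (25).

b) Under the law $G\mathbb Q$, Girsanov's theorem shows that $\tilde B=w-2\gamma\int\sum_kq_km_k\,\mathrm ds$ is a Wiener field. Itô's formula gives $\mathrm dq_1=2q_1q_2(m_1-m_2)\cdot\mathrm d\tilde B$, which is (26). Also,

$$\ln\frac{q_1(t)}{q_2(t)}=\ell+2\int_0^t(m_1-m_2)\cdot\big[\mathrm dw-\gamma(m_1+m_2)\,\mathrm ds\big].$$

Under $\mathbb G_{m_1}$ and $\mathbb G_{m_2}$ this is normal, with variance $4S$ and means $\ell+2S$ and $\ell-2S$ respectively.

c) $R(t)$ and $R_0$ are the least probabilities of error in guessing $k$ under the two joint laws. The error probabilities of any one guess differ by at most $\sqrt{\varepsilon/2}$, which proves (28i).

Now guess $k$ from the sign of $\ln(q_1/q_2)-\ell$. Under the Gaussian law the error has probability $\Phi(-\sqrt S)\le e^{-S/2}$. Take in (3i) $f$ equal to $S/2$ on the event of error, and zero elsewhere. This gives $R\,S/2\le\varepsilon+\ln2$. ∎

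Thus Wechsler's equation extends to an interacting detector in a position-dependent noise, with a known error. Her $Y$ has to be replaced by the distance between the mean densities of the two branches.

### 5.2. General implications

By (10), the noise damps the matrix element between $X$ and $X'$ at the rate $\frac\gamma2\|a_X-a_{X'}\|^2$. Let $m_k$ be the mean densities, and average this rate over configurations drawn independently from the two branches. The result is

$$\Gamma=\tfrac\gamma2\big(Y^2+V^{(1)}+V^{(2)}\big).\tag{29}$$

For dilute, delocalized particles the variances supply the familiar contribution of order $\lambda M^2$ per particle. They do not appear in $S$.

Suppose that the branches are stiff, that $\bar r$ is negligible and that the parameters are constant. At the time when $S=1$, (20) gives $\varepsilon=4\sigma^2V/Y^4$. The mean-density law is therefore accurate when $Y^2\gg\sigma\sqrt V$. In the whole range

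$$\sigma\sqrt V\ll Y^2\ll V$$

the rate (29) overestimates the rate of reduction by a factor of order $V/Y^2$. For a gas this range is wide, since $V/\sigma^2$ is of the order of its volume divided by $v$.

The fluctuations do cause reduction eventually, and (20) locates correctly when they can. Take as branch 1 the $J$ cells of the theorem 4, with $\delta=0$, and let $\hat A=0$ in branch 2. The mean fields coincide. Put $\tau=4\gamma\sigma^2t$.

- The coherence decays as $e^{-J\tau/8}$.
- By (20) and (25), the weights are nearly constant as long as $J\tau^2\ll1$.
- The statistic $\sum_jw_j(t)^2/\gamma t$ has means $J(1+\tau)$ and $J$ in the two branches, and variance at most $J(2+4\tau)$. Chebyshev's inequality gives $R\le8(1+2\tau)/(J\tau^2)$.

So, in this example the decoherence is amplified by $J$, and the reduction only by $\sqrt J$.

A second implication concerns the energy. Let $\omega=\sum_n\omega_n|n\rangle\langle n|$ be the Gibbs state of a detector Hamiltonian $\hat H_0$ at inverse temperature $\beta$, with finite mean energy. We represent the thermal detector by the vector

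$$|\chi\rangle=\sum_n\sqrt{\omega_n}\,e^{\mathrm i\theta_n}|n\rangle,$$

with independent uniform phases. The initial state is $\sum_k\sqrt{p_k}\,|k\rangle|\chi\rangle$. In the branch $k$ the detector evolves with an arbitrary $\hat H_k(t)$, which includes the action of the incident particle and of the power supply.

Let $\rho_k(s)$ be the state of the detector in the branch $k$, averaged over the noise and the phases. Let $\mathcal H(p)=-\sum_kp_k\ln p_k$. A complete reduction brings $\mathcal H$ to zero.

***Theorem 6:***
*Suppose that the distribution $\nu$ of $X$ in $\omega$ is $(\sigma,b)$-stiff. For all $k$ and $s\le t$, let the energy gain $\operatorname{tr}\hat H_0[\rho_k(s)-\omega]$ be at most $W$. Let $V$ and $\bar r$ bound the variance (14) and the mean of (6) in $\rho_k(s)$. Then, on average over the noise and the phases,*

$$\mathcal H(p(0))-\mathbb E\,\mathcal H(p(t))\le4\gamma\sigma^2t\,\big(\beta W+\ln2+\gamma Vt\big)+2\gamma\bar rt .\tag{30}$$

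***Proof:***
Fix the phases, and use the same $\nu$, with mean field $m$, for all the branches. Under the joint law $p_k\mathbb G_m$ the label is independent of the record. The chain rule gives

$$\mathbb E\,D\big(p(t)\|p(0)\big)\le\sum_kp_kD(\mathbb P^k\|\mathbb G_m).$$

Since $\mathbb Ep_k(t)=p_k$, the LHS is the mean decrease of $\mathcal H$.

Bound the RHS by (19) and average over the phases. The averaged variance is at most $V$, and the averaged remainder at most $\bar r$. It remains to show that the average of $\Delta_s$ is at most $\beta W+\ln2$.

Take a finite partition of the configurations. In the branch $k$, the probability of the cell $j$ at the time $s$, averaged over the noise only, is $\pi_j=\langle\chi|\hat F_j|\chi\rangle$. Here $\{\hat F_j\}$ is a POVM independent of the phases. Its phase average $\bar\pi_j=\operatorname{tr}\omega\hat F_j$ is the probability of the cell in $\rho_k(s)$. Positivity of $\hat F_j$ gives

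$$\overline{\pi_j^2}=\bar\pi_j^2+\sum_{n\ne n'}\omega_n\omega_{n'}|\langle n|\hat F_j|n'\rangle|^2\le2\bar\pi_j^2 .$$

By Jensen's inequality,

$$\overline{\sum_j\pi_j\ln(\pi_j/\bar\pi_j)}\le\ln\sum_j\overline{\pi_j^2}/\bar\pi_j\le\ln2 .$$

A measurement cannot increase the quantum relative entropy [14]. With $S_{\rm vN}$ the von Neumann entropy, we therefore have

$$\sum_j\bar\pi_j\ln(\bar\pi_j/\nu_j)\le\beta\operatorname{tr}\hat H_0[\rho_k(s)-\omega]-\big[S_{\rm vN}(\rho_k(s))-S_{\rm vN}(\omega)\big].$$

The evolution (10) is also the average of the unitary evolutions in the random potential $\hat A\cdot\dot w$, with $w$ distributed by $\mathbb Q$. By concavity it does not decrease $S_{\rm vN}$. Since $\rho_k(0)=\omega$, the last RHS is at most $\beta W$. Add the two bounds and refine the partition. ∎

**Remark 4:** For the lattice gas of the Appendix, $\bar r=0$ and $V$ is itself bounded in terms of $W$. There, (30) contains only the received energy and equilibrium constants, whatever the Hamiltonians $\hat H_k(t)$ are.

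### 5.3. A numerical evaluation

The numbers below are obtained by substitution in the preceding formulas.

First take the idealized avalanche of [3]. It has $p_1=0.4$, $\gamma=800\,\mathrm s^{-1}$, and exactly $10\cdot2^j$ pairs in the generation $j=1,\dots,12$. The generations last 26, 23, 22, 20, 18, 17, 15, 14, 13, 12, 11 and 10 units of $5\times10^{-13}\,$s.

The number of pairs being sharp, $\varepsilon=0$ by (22). From (24), $S\approx9.25$. The theorem 5 gives $R\approx1.2\times10^{-3}$, so by the theorem 1 the Born rule holds to that accuracy. The final weight lies between 0.01 and 0.99 in about **1.1% of the trials**.

This is the frequency of undecided trials such as the one found in the subsection 5.4 of [3]. The weights outside $[0,1]$ encountered in [3] come from the finite time step, since the solution of (26) never leaves this interval.

Next take the mass-proportional coupling (1), with $r_C=10^{-5}\,$cm, acting on the gas of the same counter. We model the equilibrium gas as ideal xenon, $M=131$, at 0.4 atm and 293 K. The tube has a radius of 1 cm, and we choose a length of 10 cm. Then

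$$n\approx10^{19}\,\mathrm{cm}^{-3},\qquad N\approx3.1\times10^{20},\qquad\gamma\sigma^2=2nvM^2\lambda\le1.6\times10^{10}\lambda .$$

The 40960 pairs fall through 1750 V, so we take $\beta W+\ln 2\le3\times10^9$. Two physical assumptions are made about the perturbed gas.

\*) Its total variance does not exceed twice the ideal-gas bound $NM^2/v$. Thus $\gamma V\le1.1\times10^{25}\lambda$.

\*\*) Compression to twice the ambient density is so improbable that $\bar r$ can be neglected.

Nothing is assumed about how many atoms the collisions displace. The theorem 6 gives

$$\mathcal H(p(0))-\mathbb E\mathcal H(p(t))\le2\times10^{20}\,\lambda t+8\times10^{35}(\lambda t)^2.\tag{31}$$

The initial entropy is 0.673. Removing half of it requires $\lambda t>1.6\times10^{-21}$. A bound of the size (22) would give a threshold five orders of magnitude smaller.

A reduction by the gas during the $10^{-10}\,$s of the avalanche thus requires $\lambda>1.6\times10^{-11}\,\mathrm s^{-1}$. At the GRW value $10^{-16}\,\mathrm s^{-1}$, the entropy decreases by at most about 0.02 in a whole microsecond. For white noise, X-ray data exclude even this value of $\lambda$ as too large [15].

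### 5.4. A remaining difficulty

The term $4\gamma^2\sigma^2Vt^2$ grows with the volume, even when most of the material is alike in the two branches. The example in the subsection 5.2 shows that it cannot be removed under our hypotheses. For a large apparatus at long times, (25) and (28i) may therefore give no information, although (28ii) still guarantees reduction if $S\gg1+\varepsilon$.

The preparation also matters. The theorem 6 starts from a thermal vector with random phases. A detector whose individual atoms are initially localized to $r_C$ is a different initial state, and may reduce faster. We have not proved that a detector exposed to the noise for a very long time is well represented by the random-phase ensemble.

Finally, (31) concerns the gas alone. It does not exclude a later reduction in the electronics.

### 5.5. Brief discussion of related works

In [10] the reduction is attributed to the ions displaced in a battery. The sum over pairs of ions is estimated

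> "by keeping the positive definite $i=j$ diagonal terms, and ignoring the oscillatory $i\neq j$ off-diagonal terms."

This is an estimate of decoherence. The theorem 2 shows that, for delocalized particles, the diagonal terms need not produce reduction at the corresponding rate. Such estimates thus need an additional hypothesis on the state of the particles. We do not claim that the numbers in [10] are wrong, since our error bound is not small for that battery and that value of $\lambda$.

Diósi [16] showed, in the gravity-related model, that the spread of the nuclei does not affect the decay of the center-of-mass coherence of a solid. He conjectured an anomalously low rate for superfluid helium. The effect found here is different, because it concerns the weights and occurs even when the coherence decays at the full rate.

Several tools used above have predecessors. Information gain in continuous measurements was studied by Barchielli and Lupieri [17]. Gough and Amini [18] bound by a variance the rate of information gain in the entropy balance of the conditioned state, whereas (15) concerns an arbitrary later measurement. The proof of (15) adapts the martingale proof of the logarithmic Sobolev inequality [19]. Bounding the shift of a mean by a mutual information is familiar in statistics [20], and the term $\ln2$ is akin to the subentropy bound [21]. The contribution of this work is the estimate (19) and its consequences for the reduction, together with the example of the theorem 2.

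## 6. Conclusions

The CSL evolution of the weights in a detector can be determined, with an explicit error, without neglecting the Hamiltonian and without solving the many-body SSE. When the error (19) is small, the selection of a response is governed by the single number $S$, built from the difference of the mean densities. It fixes the distribution of the final weights and the frequency of undecided trials, and it bounds the deviation from the Born rule.

In a stiff material the microscopic fluctuations enter the decoherence at first order in $\gamma$, and the bound on the reduction only at second order. A lower bound on $\lambda$ obtained by demanding definite responses should therefore be calculated from the weights. Under the assumptions of the subsection 5.3, the gas of the proportional counter cannot reduce the wave-function during the avalanche for any experimentally allowed white-noise rate at the standard $r_C$.

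## Appendix

*The ideal gas.* Let $N$ positions be independent, with total density $n(x)\le n$. For the field (1), $h\cdot a_X=\sum_if(x_i)$, where $f(y)=M\,g_y\cdot h$. Convolution with a probability density increases neither the $L^2$ norm nor the supremum. Thus $\|f\|\le M\|h\|$, and $|f|\le1$ if $\sup|h|\le1/M$.

Using $\ln y\le y-1$ for each particle, and $e^f-1-f\le f^2$ for $|f|\le1$,

$$\ln\int e^{h\cdot(a_X-m)}\mathrm d\nu\le\int(e^f-1-f)\,n(x)\,\mathrm dx\le nM^2\|h\|^2.\tag{A1}$$

This is (4) with $\sigma^2=2nM^2$ and $b=2nM$. Independence and (2) also give $V\le NM^2/v$.

*An interacting gas.* Tilt the distribution by $e^{s\sum f(x_i)}$. The second derivative in $s$ of the logarithm of the normalization is the variance of $\sum f(x_i)$. This variance is at most

$$\Big[\sup_xn_1(x)+\sup_x\int|u_2(x,y)|\,\mathrm dy\Big]\|f\|^2,\tag{A2}$$

where $n_1$ and $u_2$ are the density and the truncated pair correlation of the tilted distribution. If the bracket is at most $\kappa n$ for all $|f|\le1$ and $0\le s\le1$, Taylor's formula gives (4) with $\sigma^2=\kappa nM^2$ and $b=\kappa nM$.

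*The lattice gas.* Let $a_X=M\sum_i\eta_ig_{y_i}$ on finitely many sites, the occupations $\eta_i\in\{0,1\}$ being independent under $\nu$. Define an operator $C$ on fields by

$$h\cdot Ch=\tfrac14M^2\sum_i(h\cdot g_{y_i})^2 .$$

Hoeffding's lemma [22] bounds the logarithm of the mean of $e^{c(\eta_i-\bar\eta_i)}$ by $c^2/8$. Hence the LHS of (4) is at most $\frac12h\cdot Ch$ for every $h$. So (4) holds with $b=\infty$ and with $\sigma^2$ the largest of the eigenvalues $c_i$ of $C$.

Now put $h=\zeta/\sqrt{2\sigma^2}$, and average over a standard Gaussian vector $\zeta$ in the span of the $g_{y_i}$. This gives

$$\int e^{\|a_X-m\|^2/4\sigma^2}\mathrm d\nu\le\prod_i\Big(1-\frac{c_i}{2\sigma^2}\Big)^{-1/2}\le e^{\operatorname{tr}C/2\sigma^2}.\tag{A3}$$

By (3i), the total variance of any distribution $\mu$ is then at most $4\sigma^2D(\mu\|\nu)+2\operatorname{tr}C$. The proof of the theorem 6 shows that $D(\mu\|\nu)\le\beta W$ for the distribution of $X$ in $\rho_k(s)$. In that theorem one may therefore take

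$$V=4\sigma^2\beta W+2\operatorname{tr}C,\qquad\bar r=0.\tag{A4}$$
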